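\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\newcommand{\subsect}[1]{\medskip\par\noindent\refstepcounter{theorem}{\bf\thetheorem.\ #1.}\ }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\un}{{\bf 1}}
\newcommand{\gen}[1]{\langle #1\rangle}
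\newcommand{\normal}{\trianglelefteq}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf The idempotents of the $p$-permutation ring}\vspace{.2cm}
\centerline{\Large\bf in the basis of indecomposable modules}\vspace{.6cm}

{\footnotesize
\noindent{\bf Abstract:} Let $pp_k(G)$ be the ring of $p$-permutation modules of a finite group $G$ over an arbitrary field $k$ of characteristic $p$. For every commutative ring $R$, we determine the primitive idempotents of $R\otimes_\Z pp_k(G)$ and expand them in the basis of indecomposable modules. In the split case of characteristic zero, this inverts the trivial source character table, which was left open by Barker, and it gives the exact denominator of each primitive idempotent.\medskip\par
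\noindent{\bf AMS Subject Classification:} 19A22, 20C20.\par
\noindent{\bf Key words:} trivial source, idempotent, species table, relative trace, conductor.\par}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, and let $pp_k(G)$ be the ring of $p$-permutation modules of a finite group $G$ over $k$. When $k$ and a field $K$ of characteristic zero contain enough roots of unity, Bouc and Th\'evenaz \cite{BT} write the primitive idempotents $F_{P,s}^G$ of $K\otimes_\Z pp_k(G)$ as combinations of monomial modules. Boltje \cite{Boltje} also has a formula for them. Monomial modules are not linearly independent in general, and Barker \cite{Barker} later expanded $F_{P,s}^G$ in a basis consisting of modules induced from normalizers of $p$-subgroups. For the basis of indecomposable modules $M_{Q,S}$, he found the coefficients with $Q=P$, and noted that he had no general formula, either for this change of basis or for its inverse. Barker and Mutlu \cite{BM} describe the relationship between the idempotents and this basis as mysterious.

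We solve this problem by showing (Theorem~\ref{split}) that
$$F_{P,s}^G=\frac{1}{|C_{\Nb_G(P)}(s)|}\sum_{\substack{Q\le P\\ Q\normal\gen{Ps}}}\ \sum_{S\in\Irr(k\Nb_G(Q))}\omega_S(P/Q,s^{-1})\,M_{Q,S},$$
where $\omega_S$ is an explicit extension of the Brauer character of the simple module $S$ (Definition~\ref{omega}). We deduce a formula for the trivial source character table itself (Corollary~\ref{table}), and the exact denominator of $F_{P,s}^G$ (Theorem~\ref{conductor}). The function $\omega_S$ depends on more than the Brauer character of $S$, and Example~\ref{S11} shows that some such additional information is necessary. We then remove all hypotheses on the two fields: Theorem~\ref{main} gives the primitive idempotents of $R\otimes_\Z pp_k(G)$, in the same basis, for any $k$ and any connected commutative ring $R$. The case of a general $R$ reduces to this one.

The first step is to express the multiplicity of an indecomposable module as the rank of a relative trace map on a Brauer quotient. Evaluating this rank on the formula of \cite{BT} gives an orthogonality relation between the functions $\omega_S$ and the species of the modules $M_{Q,S}$. The split case follows from this relation, and the general case from congruences between species and Galois descent.

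Several ingredients are borrowed. The bilinear form of Section~3 is that of Benson and Parker \cite{BP}. Counting projective summands of induced modules by traces on simple modules goes back to Robinson \cite{Rob}, and the same traces give the values of simple Mackey functors \cite{TW}. Section~5 follows the method of Dress \cite{Dress} for the Burnside ring; see also \cite{Yoshida}, and \cite{Boehme} for the character ring. Exact denominators were known for the Burnside ring \cite{Nic}, the monomial ring \cite{Mue} and fibered Burnside rings \cite{Gar}, and our lower bound uses the same count of subgroups of index $p$ as \cite{Gar}.

\section{$p$-permutation modules}

\subsect{Notation}
\begin{itemize}
\item We fix a finite group $G$ and a field $k$ of characteristic $p$. Modules are finite dimensional, and tensor products of rings are over $\Z$.
\item Let $n$ be the $p'$-part of $|G|$ and $\zeta$ a primitive complex $n$-th root of unity. Put $K=\Q(\zeta)$ and $\OO=\Z[\zeta]$. We identify the $n$-th roots of unity in an algebraic closure of $k$ with those in $K$. This defines the Brauer character $\phi_V$, with values in $\OO$, of any module $V$ for a section of $G$. A homomorphism $\varphi$ from such a section to $k^\times$ defines a one dimensional module $k_\varphi$, with Brauer character $\tilde\varphi$.
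\item We call $k$ {\em large} if it contains the $n$-th roots of unity. It is then a splitting field for all sections of $G$. This is assumed only when stated.
\item $\Irr(kG)$ is a set of representatives of the simple $kG$-modules. For $S$ simple, $E_S$ is its projective cover and $d_S=\dim_k\End_{kG}(S)$.
\item We write $\Nb_G(P)=N_G(P)/P$. The relative trace is $\tr_Q^P$, so that $\tr_\un^UV=(\sum_{u\in U}u)V$. The Brauer quotient of $M$ at $P$ is $M[P]$. The symbol $=_G$ denotes $G$-conjugacy.
\item $\QQ_G$ is the set of pairs $(P,s)$ consisting of a $p$-subgroup $P$ of $G$ and a $p'$-element $s$ of $\Nb_G(P)$, and $[\QQ_G]$ is a set of representatives of its $G$-orbits. The stabilizer $N_G(P,s)$ has order $|P|\,|C_{\Nb_G(P)}(s)|$. We write $\gen{Ps}$ for the preimage of $\gen s$ in $N_G(P)$, and $\hat s$ for a $p'$-element of $\gen{Ps}$ lifting $s$. All such lifts are conjugate under $P$, so the group $[P,s]=[P,\hat s]$ is well defined.
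\end{itemize}

\subsect{Review of known results}
A $p$-permutation module is a direct summand of a permutation module, and $pp_k(G)$ is the Grothendieck ring of these modules for direct sum and tensor product. We use the same symbol for a module and its class. The following is due to Brou\'e \cite{Broue}; see also \cite[\S\S11, 27]{Th}.

\begin{theorem}\label{broue}
Let $M$ be a $p$-permutation $kG$-module and $Q$ a $p$-subgroup of $G$.
\begin{enumerate}
\item $M$ has a $Q$-stable basis $X$, and $X^Q$ maps to a basis of $M[Q]$, which is a $p$-permutation $k\Nb_G(Q)$-module.
\item For $A=\End_k(M)$, there is an isomorphism $A[Q]\cong\End_k(M[Q])$ of $\Nb_G(Q)$-algebras. The Brauer homomorphism maps $\tr_Q^GA^Q$ onto $\tr_\un^{\Nb_G(Q)}A[Q]$.
\item If $M$ is indecomposable, its vertices are the maximal $p$-subgroups at which its Brauer quotient is nonzero, and $Q$ is a vertex if and only if $M[Q]$ is nonzero and projective.
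\item The indecomposable $p$-permutation modules with vertex $Q$ are the modules $M_{Q,S}$, for $S\in\Irr(k\Nb_G(Q))$, characterized by $M_{Q,S}[Q]\cong E_S$.
\end{enumerate}
\end{theorem}

So the $M_{Q,S}$ form a basis of $pp_k(G)$, when $(Q,S)$ runs through a set $[\PP_G]$ of representatives of the conjugacy classes of such pairs. We denote by $m_{Q,S}(x)$ the coefficient of $M_{Q,S}$ in $x\in K\otimes pp_k(G)$.

For $(P,s)\in\QQ_G$, the {\em species} $\tau_{P,s}:pp_k(G)\to\OO$ is the ring homomorphism $M\mapsto\phi_{M[P]}(s)$. It depends only on the orbit of $(P,s)$, and we extend it linearly. The elements of $\QQ_{\Nb_G(Q)}$ are the pairs $(P/Q,s)$, for $(P,s)\in\QQ_G$ with $Q\normal\gen{Ps}$. For such a pair, Assertion~1 shows that the natural map $M[P]\to M[Q][P/Q]$ is an isomorphism, so
\begin{equation}\label{trans}
\tau_{P/Q,s}(M[Q])=\tau_{P,s}(M).
\end{equation}
If $L\le G$ and $\varphi\in\Hom(L,k^\times)$, then $(\Ind_L^Gk_\varphi)[P]$ is the sum of the lines $g\otimes k_\varphi$ with $P^g\le L$. These lines are permuted by $\hat s$, so
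\begin{equation}\label{induced}
\tau_{P,s}(\Ind_L^Gk_\varphi)=\sum_{\substack{gL\in G/L\\ \gen{Ps}^g\le L}}\tilde\varphi(\hat s^g).
\end{equation}

\begin{theorem}[{\cite[2.18, 2.19, 4.12]{BT}}]\label{BT}
Suppose that $k$ is large. The species induce an isomorphism $K\otimes pp_k(G)\cong\prod_{[\QQ_G]}K$. The primitive idempotent corresponding to $(P,s)$ is
$$F_{P,s}^G=\frac{1}{|H|\,|C_{\Nb_G(P)}(s)|}\sum_{\substack{L\le H\\ PL=H}}|L|\,\mu(L,H)\sum_{\varphi}\tilde\varphi(s^{-1})\Ind_L^Gk_\varphi.$$
Here $H=\gen{Ps}$, $\mu$ is the M\"obius function of the poset of subgroups, and $\varphi$ runs through $\Hom(H/P,k^\times)$.
\end{theorem}

\section{Traces and multiplicities}

\subsect{A bilinear form}
For arbitrary $kG$-modules $M$ and $V$, put
$$\gen{M,V}_G=\dim_k\tr_\un^G\Hom_k(M,V).$$
This is the dimension of the space of homomorphisms which factor through a projective module. It is additive in each variable and invariant under field extension. We extend it $K$-linearly in $M$. For a $kL$-module $W$, where $L\le G$, there is an isomorphism of vector spaces $\tr_\un^G\Ind_L^GW\cong\tr_\un^LW$. Hence
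$$\gen{\Ind_L^GW,V}_G=\gen{W,\Res_L^GV}_L,\qquad \gen{M,\Ind_L^GW}_G=\gen{\Res_L^GM,W}_L.$$

The next lemma is well known.

\begin{lemma}\label{mult}
If $M$ is a $p$-permutation $kG$-module, then
$$d_S\,m_{Q,S}(M)=\gen{M[Q],S}_{\Nb_G(Q)}.$$
\end{lemma}

\begin{proof}
We may assume that $M$ is indecomposable. If $M=M_{Q,S'}$, the right hand side is the dimension of $\Hom_{k\Nb_G(Q)}(E_{S'},S)$, as required. It remains to show that $Q$ is a vertex of $M$ whenever the right hand side is nonzero.

In that case some nonzero map $M[Q]\to S$ factors through a projective module, hence lifts to $E_S$. The lift is surjective, so $E_S$ is a summand of $M[Q]$. With $A=\End_k(M)$, it follows that $\tr_\un^{\Nb_G(Q)}A[Q]$ contains a nonzero idempotent. By Theorem~\ref{broue}, the ideal $\tr_Q^GA^Q$ of the local algebra $A^G$ is not nilpotent, so it contains $1$. Thus $M$ is relatively $Q$-projective. Since $M[Q]\neq0$, the group $Q$ is a vertex.
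\end{proof}

\begin{definition}\label{omega}
Let $A$ be an elementary abelian $p$-group on which a cyclic $p'$-group $\gen s$ acts. Write $A\cong\bigoplus_WW^{a_W}$, where the $W$ are pairwise non-isomorphic simple $\F_p\gen s$-modules, and put
$$\nu_s(A)=\frac1{|C_A(s)|}\prod_W(-1)^{a_W}|W|^{\binom{a_W}2}.$$
For any $kG$-module $V$ and any $(P,s)\in\QQ_G$, put
$$\omega_V(P,s)=\sum_{\substack{\Phi(P)\le U\le P\\ U\normal\gen{Ps}}}\nu_s(P/U)\,\phi_{\tr_\un^UV}(\hat s),$$
where $\Phi(P)$ is the Frattini subgroup of $P$.
\end{definition}

Each $\tr_\un^UV$ in this sum is a $k\gen{Ps}$-submodule of $V$, so the choice of $\hat s$ does not matter. The function $\omega_V$ is constant on $G$-orbits, additive in $V$, and invariant under field extension. Moreover $\omega_V(\un,s)=\phi_V(s)$.

\begin{proposition}\label{pairing}
Suppose that $k$ is large. For any $kG$-module $V$,
$$\gen{F_{P,s}^G,V}_G=\frac{\omega_V(P,s^{-1})}{|C_{\Nb_G(P)}(s)|}.$$
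\end{proposition}

\begin{proof}
Let $H=\gen{Ps}$. A subgroup $L$ with $PL=H$ has the form $U\gen t$, where $U=L\cap P$ and $t$ is a $p'$-element lifting $s$. Intersection with $P$ identifies the interval $[L,H]$ with the lattice of $t$-stable subgroups between $U$ and $P$. Every maximal proper $t$-stable subgroup of $P$ contains $\Phi(P)$. By Hall's theorem, $\mu(L,H)=0$ unless $L$ is an intersection of maximal subgroups, so we may assume that $\Phi(P)\le U$.

Then $U\normal H$, and $[L,H]$ is the lattice of submodules of $P/U\cong\bigoplus_WW^{a_W}$. This is the product of the subspace lattices of spaces of dimension $a_W$ over fields with $|W|$ elements. Hence $\mu(L,H)=|C_{P/U}(s)|\,\nu_s(P/U)$. For a given $U$, the groups $L$ correspond to the complements of $P/U$ in $H/U$. There are $|P:U|/|C_{P/U}(s)|$ of them, all conjugate in $H$, and each satisfies $|H:L|=|P:U|$. So Theorem~\ref{BT} becomes
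$$F_{P,s}^G=\frac1{|C_{\Nb_G(P)}(s)|}\sum_{\substack{\Phi(P)\le U\le P\\ U\normal H}}\nu_s(P/U)\sum_\varphi\tilde\varphi(s^{-1})\Ind_{U\gen{\hat s}}^Gk_\varphi.$$

For $L=U\gen{\hat s}$, reciprocity shows that $\gen{\Ind_L^Gk_\varphi,V}_G$ is the dimension of
$$\Big(\sum_{l\in L}\varphi(l)^{-1}l\Big)V=\Big(\sum_{t\in\gen{\hat s}}\varphi(t)^{-1}t\Big)\tr_\un^UV.$$
This is the $\varphi(s)$-eigenspace of $\hat s$ on $\tr_\un^UV$. Multiplying its dimension by $\tilde\varphi(s^{-1})$ and summing over $\varphi$ gives $\phi_{\tr_\un^UV}(\hat s^{-1})$. As $\nu_s=\nu_{s^{-1}}$, the result follows.
\end{proof}

We can now prove the orthogonality relation, for an arbitrary field $k$.

\begin{theorem}\label{orth}
For every $x\in K\otimes pp_k(G)$ and every $(Q,S)\in[\PP_G]$,
$$m_{Q,S}(x)=\frac1{d_S\,|N_G(Q)|}\sum_{\substack{(P,s)\in\QQ_G\\ Q\normal\gen{Ps}}}|P|\,\tau_{P,s}(x)\,\omega_S(P/Q,s^{-1}).$$
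\end{theorem}

\begin{proof}
We claim that for a $p$-permutation module $M$ and any module $V$,
$$\gen{M,V}_G=\frac1{|G|}\sum_{(P,s)\in\QQ_G}|P|\,\tau_{P,s}(M)\,\omega_V(P,s^{-1}).$$
Both sides are invariant under field extension, so we may suppose that $k$ is large. Then $M=\sum_{[\QQ_G]}\tau_{P,s}(M)F_{P,s}^G$. The claim follows from Proposition~\ref{pairing}, because the orbit of $(P,s)$ has $|G|/(|P|\,|C_{\Nb_G(P)}(s)|)$ elements.

Now apply the claim to the group $\Nb_G(Q)$ and the modules $M[Q]$ and $S$, and use Lemma~\ref{mult} and \eqref{trans}.
\end{proof}

The following vanishing property is in the spirit of Conlon's induction theorem \cite{Conlon}. We give a direct proof.

\begin{proposition}\label{vanish}
Let $V$ be an indecomposable $kG$-module. If $P$ is not contained in a vertex of $V$, then $\omega_V(P,s)=0$.
\end{proposition}

\begin{proof}
Let $H=\gen{Ps}$. Extend $k$ to its algebraic closure, and let $W$ be an indecomposable summand of the restriction of $V$ to $H$. By the Mackey formula, $W$ has a vertex $D<P$. Let $Z$ be a source, let $T$ be the stabilizer of $(D,Z)$ in $H$, and let $C$ be a $p$-complement in $T$. Put $L=DC$, a proper subgroup of $H$.

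Since $Z$ is $L$-stable and $L/D$ is a cyclic $p'$-group, $\Ind_D^LZ$ is a direct sum of modules extending $Z$. For one of them, say $Z'$, the module $W$ is a summand of $\Ind_L^HZ'$. Now
$$\Res_P^H\Ind_L^HZ'\cong\bigoplus_{h\in[H/PC]}{}^h(\Ind_D^PZ).$$
These summands are indecomposable by Green's theorem. They are pairwise non-isomorphic, by comparison of vertices and sources, because $PT=PC$. As $H$ permutes them transitively, $\Ind_L^HZ'$ is indecomposable, hence isomorphic to $W$.

All species of $\Res_L^HF_{P,s^{-1}}^H$ vanish, so this element is zero. Therefore $\gen{F_{P,s^{-1}}^H,W}_H=0$, and $\omega_W(P,s)=0$ by Proposition~\ref{pairing}.
\end{proof}

\section{Idempotents in the split case}

In this section $k$ is large, so that $d_S=1$ for all $S$.

\begin{theorem}\label{split}
For every $(P,s)\in\QQ_G$,
$$F_{P,s}^G=\frac{1}{|C_{\Nb_G(P)}(s)|}\sum_{\substack{Q\le P\\ Q\normal\gen{Ps}}}\ \sum_{S\in\Irr(k\Nb_G(Q))}\omega_S(P/Q,s^{-1})\,M_{Q,S}.$$
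The term indexed by $(Q,S)$ is zero unless $P/Q$ lies in a vertex of $S$.
\end{theorem}

\begin{proof}
The conjugacy class of $(Q,S)$ has $|G:N_G(Q)|$ elements. So any $x$ is equal to $|G|^{-1}\sum_{Q,S}|N_G(Q)|\,m_{Q,S}(x)M_{Q,S}$, where the sum is over all pairs $(Q,S)$. For $x=F_{P,s}^G$, Theorem~\ref{orth} gives
$$F_{P,s}^G=\frac{|P|}{|G|}\sum_{(P',s')=_G(P,s)}\ \sum_{\substack{Q\le P'\\ Q\normal\gen{P's'}}}\ \sum_S\omega_S(P'/Q,s'^{-1})\,M_{Q,S}.$$
By conjugation, all the pairs $(P',s')$ contribute equally, and there are $|G:N_G(P,s)|$ of them. The last assertion is Proposition~\ref{vanish}.
\end{proof}

The only terms of this sum which involve the same basis element are those with $G$-conjugate pairs $(Q,S)$. The collected coefficient is given by Theorem~\ref{orth}.

\begin{example}
Let $G=A_5$, $p=2$, and let $P$ be a Sylow $2$-subgroup. Then
$$\omega_V(P,1)=\dim\tr_\un^PV-\tfrac12\sum_{|P:U|=2}\dim\tr_\un^UV+\tfrac12\dim V.$$
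On the simple modules of dimensions $1,2,2,4$ this takes the values $\frac12,-\frac12,-\frac12,0$. Naming the indecomposable $2$-permutation modules by their dimensions, and grouping them by vertex, we get
$$F_{P,1}^G=\tfrac13\big([1]+[5_a]+[5_b]\big)-\tfrac12[6]+\tfrac16\big([12]-[8_a]-[8_b]\big).$$
\end{example}

\subsect{The species table}
We have found the inverse of the matrix $\big(\tau_{P,s}(M_{Q,S})\big)$, which is the trivial source character table. The table itself can be expressed in the same terms. For $a=(Q,t)$ and $b=(P,s)$ in $\QQ_G$, write $a\to b$ if $Q<P$ and $Q\normal\gen{Ps}$. In this case put
$$\kappa(a,b)=\frac{|P|}{|N_G(Q)|}\sum_{S\in\Irr(k\Nb_G(Q))}\phi_{E_S}(t)\,\omega_S(P/Q,s^{-1}).$$

\begin{corollary}\label{table}
For $a\in\QQ_G$ and $(D,T)\in[\PP_G]$,
$$\tau_a(M_{D,T})=\sum(-1)^j\,\kappa(a_0,a_1)\cdots\kappa(a_{j-1},a_j)\,\phi_{E_T}(u).$$
The sum is over the chains $a=a_0\to\cdots\to a_j$, with $j\ge0$, such that the first component of $a_j$ is conjugate to $D$, and $u$ is chosen so that $a_j=_G(D,u)$.
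\end{corollary}

\begin{proof}
Let $a=(Q,t)$. Multiply the relation of Theorem~\ref{orth} by $\phi_{E_S}(t)$ and sum over $S$. By the orthogonality relations for Brauer characters of $\Nb_G(Q)$, the terms with $P=Q$ add up to $\tau_a(x)$. Hence
$$\tau_a(x)=\sum_Sm_{Q,S}(x)\,\phi_{E_S}(t)-\sum_{a\to b}\kappa(a,b)\,\tau_b(x).$$
Take $x=M_{D,T}$ and iterate.
\end{proof}

\subsect{Denominators}
The {\em conductor} of $F_{P,s}^G$ is the least positive integer $c$ such that $c\,F_{P,s}^G\in\OO\otimes pp_k(G)$.

\begin{theorem}\label{conductor}
The conductor of $F_{P,s}^G$ is
$$c=\begin{cases}|C_{\Nb_G(P)}(s)|&\text{if }[P,s]=P,\\ p\,|C_{\Nb_G(P)}(s)|&\text{otherwise.}\end{cases}$$
More precisely, the coefficients of $F_{P,s}^G$ generate the fractional ideal $c^{-1}\OO$.
\end{theorem}

\begin{proof}
Put $z=|C_{\Nb_G(P)}(s)|$ and $p^r=|C_{P/\Phi(P)}(s)|$. Then $r=0$ if and only if $[P,s]=P$. Let $A$ be a quotient of the module $P/\Phi(P)$, with $|C_A(s)|=p^a$. Then $a\le r$, and $\nu_s(A)$ is an integer multiple of $p^{\binom a2-a}$. Since $\binom a2-a\ge-1$, every value of $\omega$ occurring in Theorem~\ref{split} lies in $p^{-1}\OO$, and it lies in $\OO$ if $r=0$. So all coefficients lie in $c^{-1}\OO$.

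The coefficient of $M_{P,k}$ is $1/z$, which settles the case $r=0$. Suppose that $r>0$. If $Q\normal\gen{Ps}$ has index $p$ in $P$, then $\tr_\un^{P/Q}k=0$, so $\omega_k(P/Q,s^{-1})=\nu_s(P/Q)$. This is $-1/p$ if $s$ acts trivially on $P/Q$, and $-1$ otherwise. The first case occurs for $(p^r-1)/(p-1)$ subgroups $Q$, a number prime to $p$. Hence the sum of the coefficients of the distinct modules $M_{Q,k}$ with $|Q|=|P|/p$ is $b/(pz)$, for an integer $b$ prime to $p$. Together with $1/z$, this generates $(pz)^{-1}\Z$.
\end{proof}

\subsect{Sharpness}
In Barker's basis, which consists of the modules $\Ind_{N_G(Q)}^GE_S$, the expansion of $F_{P,s}^G$ involves only subgroups $Q$ with $\Phi(P)\le Q\le P$ \cite[2.4, 2.5]{Barker}. By contrast, the range of $Q$ in Theorem~\ref{split} cannot be reduced.

\begin{proposition}
Let $H=\gen{Ps}$ and let $Q$ be any normal $p$-subgroup of $H$. There is a finite group $G\ge H$ such that, for $k$ large, a module with vertex $Q$ has a nonzero coefficient in $F_{P,s}^G$.
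\end{proposition}

\begin{proof}
Put $\bar P=P/Q$ and $\Phi=\Phi(\bar P)$. Let $J$ be the augmentation ideal of $\F_p\bar P$, and let $\sigma$ be the sum of the elements of $\Phi$, a central element of $\F_p\bar P$. Then $V=\F_p\bar P/J\sigma$ is an $\F_p(H/Q)$-module, where $\bar P$ acts by multiplication and $\hat s$ by conjugation. The module $\tr_\un^\Phi V$ is trivial of dimension one. If $\Phi<U\le\bar P$, the sum of the elements of $U$ lies in $J\sigma$, so $\tr_\un^UV=0$.

Embed $H$ diagonally in $G=H\times GL(V)$. Then $Q$ is normal in $G$, and the natural module $S=k\otimes_{\F_p}V$ of $GL(V)$ is a simple $k(G/Q)$-module. By Theorem~\ref{split}, the coefficient of $M_{Q,S}$ is a nonzero multiple of $\omega_S(\bar P,s^{-1})=\nu_s(\bar P/\Phi)\ne0$.
\end{proof}

The coefficients in Barker's basis are rational combinations of values of irreducible Brauer characters. The next example shows that the ring $pp_k(G)$, together with that basis, does not determine the basis of indecomposable modules.

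\begin{example}\label{S11}
Let $G=S_{11}$ and $p=11$. Let $P$ be a Sylow $p$-subgroup and $s$ a generator of the cyclic group $\Nb_G(P)$ of order $10$, so that $H=\gen{Ps}=N_G(P)$. Let $D$ be the $9$-dimensional composition factor of the natural permutation module. Then $S=\Lambda^2D$ is simple \cite{Peel} and self-dual, of dimension $36$.

Let $J_i$ denote the indecomposable $kP$-module of dimension $i$. The restriction of $D$ to $P$ is $J_9=\Omega J_2$, so that of $D\otimes_kD$ is $J_1\oplus J_3$ plus a free module. Since $S$ is a summand of $D\otimes_kD$ and $36\equiv3\pmod{11}$, its restriction to $P$ is $J_3$ plus a free module. Indecomposable $kH$-modules are uniserial, remain indecomposable on $P$, and have successive composition factors differing by the faithful character $\lambda$ of $H/P$ given by the action on $P$. So the non-projective part of $\Res_H^GS$ has composition factors $\varepsilon\lambda^{-1},\varepsilon,\varepsilon\lambda$ for some character $\varepsilon$, and $\varepsilon^2=1$ by self-duality. This part is killed by $\tr_\un^P$, and the projective part does not contribute to $\omega_S(P,s^{-1})$, by Proposition~\ref{vanish}. Therefore
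$$m_{\un,S}(F_{P,s}^G)=\pm\frac{1+\xi+\xi^{-1}}{10},$$
where $\xi=\tilde\lambda(s)$ is a primitive $10$-th root of unity. This number is irrational, although all Brauer characters of $G$ are rational.

Define an automorphism $\alpha$ of $K\otimes pp_k(G)$ by $\tau_{Q,t}(\alpha x)=\tau_{Q,t^{13}}(x)$. It fixes the projective modules, and by \eqref{induced} it maps $\Ind_H^Gk_\varphi$ to $\Ind_H^Gk_{\varphi^{13}}$. So it is an automorphism of $pp_k(G)$ which permutes Barker's basis. It maps $F_{P,s^3}^G$ to $F_{P,s}^G$ and fixes $E_S$. As $E_S$ has different coefficients in these two idempotents, $\alpha$ does not permute the indecomposable modules.
\end{example}

\section{Idempotents over an arbitrary ring}

\subsect{Congruences between species}
Let $\pi$ be a set of primes, and let $O^\pi(H)$ denote the smallest normal subgroup of $H$ whose quotient is a $\pi$-group. For $(P,s)\in\QQ_G$, let $s_{\pi'}$ be the $\pi'$-part of $s$, and put
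$$\rho_\pi(P,s)=\begin{cases}(P,s_{\pi'})&\text{if }p\notin\pi,\\ ([P,s_{\pi'}],s_{\pi'})&\text{if }p\in\pi.\end{cases}$$
In the second case, $s_{\pi'}$ also stands for the coset of $\hat s_{\pi'}$ modulo $[P,s_{\pi'}]$. The subgroup of $G$ attached to $\rho_\pi(P,s)$ is $O^\pi(\gen{Ps})$. We call $(P,s)$ {\em $\pi$-perfect} if it is fixed by $\rho_\pi$, that is, if $O^\pi(\gen{Ps})=\gen{Ps}$. The image of $\rho_\pi$ is the set of $\pi$-perfect pairs.

Write $\rho_q=\rho_{\{q\}}$. Then $\rho_\pi\rho_q=\rho_\pi$ for $q\in\pi$. Moreover $\rho_\pi$ is obtained by applying the $\rho_q$ for the primes $q\in\pi$ dividing $n$, and then $\rho_p$ if $p\in\pi$. The group $(\Z/n)^\times$ acts on $\QQ_G$ by $(P,s)^i=(P,s^i)$, and $\rho_\pi$ commutes with this action and with conjugation.

The following lemma is the analogue of the congruences of \cite{Dress}, and no novelty is claimed for it. To my recollection, the prime spectrum of the trivial source ring is treated in Deiml's thesis \cite{Deiml}, which I have not been able to consult.

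\begin{lemma}\label{congr}
Suppose that $k$ is large. Let $\qq$ be a maximal ideal of $\OO$ containing the prime $q$, and let $a,b\in\QQ_G$. Then $\tau_a\equiv\tau_b\pmod\qq$ on $\OO\otimes pp_k(G)$ if and only if $\rho_q(a)=_G\rho_q(b)$.
\end{lemma}

\begin{proof}
Let $a=(P,s)$. We first show that $\tau_a\equiv\tau_{\rho_q(a)}$. For $q\ne p$, this holds because roots of unity of $q$-power order are congruent to $1$ modulo $\qq$. For $q=p$, put $P_0=[P,s]$, so that $\gen{Ps}/P_0\cong P/P_0\times\gen s$. If $M$ is a $p$-permutation module, each eigenspace $N$ of $\hat s$ on $M[P_0]$ is a permutation module for the $p$-group $P/P_0$. Hence $\dim N\equiv\dim N[P/P_0]\pmod p$, and the congruence follows from \eqref{trans}.

It remains to separate two non-conjugate $q$-perfect pairs $(P,s)$ and $(P',s')$. Put $H=\gen{Ps}$ and $H'=\gen{P's'}$. We may assume that $|H'|\ge|H|$. Let $L/H$ be a Sylow $q$-subgroup of $N_G(P,s)/H$. As $s$ is a central $q'$-element of $L/P$, this group is the direct product of $\gen s$ and a $q$-group. So each $\varphi\in\Hom(\gen s,k^\times)$ extends to $L$. Put
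$$x=\sum_\varphi\tilde\varphi(s^{-1})\Ind_L^Gk_\varphi.$$
If $H'^g\le L$, then $H'^g=O^q(H'^g)\le H$, so $H'^g=H$ and $P'^g=P$. The same applies to $H$ in place of $H'$. Thus \eqref{induced} gives $\tau_{P',s'}(x)=0$ and $\tau_{P,s}(x)=|s|\,|N_G(P,s):L|$, which is prime to $q$.
\end{proof}

Let $m$ be the $\pi'$-part of $n$, let $\Z_{(\pi)}=\Z[1/q:q\notin\pi]$, and put $\Lambda=\Z_{(\pi)}[\zeta^{n/m}]$. For $k$ large and a $G$-stable subset $X$ of $\QQ_G$, let $F_X$ be the sum of the distinct idempotents $F_a^G$ with $a\in X$. By Theorem~\ref{split}, applying the automorphism $\zeta\mapsto\zeta^i$ to the coefficients of $F_X$ gives $F_{X^i}$.

\begin{proposition}\label{integral}
Suppose that $k$ is large. If $X$ is $G$-stable and is a union of fibres of $\rho_\pi$, then $F_X\in\Lambda\otimes pp_k(G)$.
\end{proposition}

\begin{proof}
If $i\equiv1\pmod m$, then $i$ fixes every $\pi$-perfect pair, so $X^i=X$. Hence the coefficients of $F_X$ lie in $\Q(\zeta^{n/m})$. We must show that they are integral at every maximal ideal $\qq$ of $\OO$ containing a prime $q\in\pi$.

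The set $X$ is a union of fibres of $\rho_q$. By Lemma~\ref{congr} and the Chinese remainder theorem, there exists $y\in\OO\otimes pp_k(G)$ with $\tau_a(y)\equiv\tau_a(F_X)\pmod\qq$ for all $a$. As $\tau_a(F_X)\in\{0,1\}$, it follows that $\tau_a(y^{q^j}-F_X)\in\qq^{j+1}$ for all $j$. The coefficients of an element are fixed $K$-linear combinations of its species. So for large $j$, the coefficients of $y^{q^j}-F_X$ are integral at $\qq$, and hence so are those of $F_X$.
\end{proof}

\subsect{Changing the field $k$}
Now let $k$ be arbitrary, and let $k'$ be obtained by adjoining the $n$-th roots of unity. We regard $\Gamma_k=\mathrm{Gal}(k'/k)$ as a subgroup of $(\Z/n)^\times$. It acts on the ring $pp_{k'}(G)$ by twisting modules, and it permutes the basis of indecomposable modules. For $i\in\Gamma_k$, we have $\tau_{P,s}({}^iM)=\tau_{P,s^i}(M)$, so $i$ sends $F_X$ to $F_{X^{i^{-1}}}$.

\begin{lemma}\label{descent}
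Extension of scalars maps the basis of indecomposable modules of $pp_k(G)$ bijectively to the set of $\Gamma_k$-orbit sums in that of $pp_{k'}(G)$. Hence $B\otimes pp_k(G)=(B\otimes pp_{k'}(G))^{\Gamma_k}$ for every commutative ring $B$.
\end{lemma}

\begin{proof}
Schur indices are trivial in characteristic $p$. So the modules $k'\otimes_kS$, for $S\in\Irr(k\Nb_G(Q))$, are the sums over the distinct $\Gamma_k$-orbits in $\Irr(k'\Nb_G(Q))$, each term occurring once \cite[9.21]{Isaacs}. Moreover $k'\otimes_kE_S$ is the projective cover of $k'\otimes_kS$.

Let $M'$ be an indecomposable summand of $k'\otimes_kM_{Q,S}$. As a $kG$-module it is a sum of copies of $M_{Q,S}$, so $M'[Q]\ne0$. Also $M'[Q]$ is a summand of $k'\otimes_kE_S$, hence projective. So $M'$ has vertex $Q$. Taking Brauer quotients at $Q$ now shows that $k'\otimes_kM_{Q,S}$ is the direct sum of the $M_{Q,S'}$, for $S'$ in the orbit corresponding to $S$.
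\end{proof}

\subsect{Changing the ring of coefficients}
Let $R$ be a commutative ring, and let $e$ be a primitive idempotent of $R\otimes pp_k(G)$. The ideal generated by $e$ is a finitely generated projective $R$-module, so its annihilator is $R(1-f)$ for an idempotent $f$. The ring $Rf$ embeds in this ideal, so $f$ is primitive, and $e\in Rf\otimes pp_k(G)$. We may therefore assume that $R$ is {\em connected}, that is, nonzero and without idempotents other than $0$ and $1$. Then every nonzero finitely generated projective $R$-module has constant positive rank.

From now on, $\pi$ is the set of primes which are not invertible in $R$, so that $R$ is a $\Z_{(\pi)}$-algebra. The group $(\Z/m)^\times$ acts on $\Lambda$, hence on $R\otimes\Lambda$. As $m$ is invertible in $\Z_{(\pi)}$, the extension $\Lambda$ is unramified and contains an element $u$ of trace $1$. An invariant element $y$ of $R\otimes\Lambda$ is the trace of $uy$, so the ring of invariants is $R$.

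Since $R\otimes\Lambda$ is free of finite rank over $R$, its identity is a finite sum of primitive idempotents. They are permuted transitively, because orbit sums lie in $R$. Choose one of them, say $\epsilon$, and let $\Gamma_R\le(\Z/m)^\times$ be its stabilizer. Put $R'=\epsilon(R\otimes\Lambda)$, and let $\iota:\Lambda\to R'$ be the natural map. Then $(R')^{\Gamma_R}=R$, and $\iota$ maps $\Lambda^{\Gamma_R}$ into $R$. The ring $R'$ is connected and faithfully flat over $R$, so no prime in $\pi$ is invertible in it. When $R$ is a field, $R'$ is obtained by adjoining the $m$-th roots of unity, and $\Gamma_R$ is its Galois group.

\begin{proposition}\label{Rprime}
The primitive idempotents of $R'\otimes pp_{k'}(G)$ are the elements $\iota(F_X)$, where $X$ is the preimage under $\rho_\pi$ of a $G$-orbit of $\pi$-perfect pairs.
\end{proposition}

\begin{proof}
By Proposition~\ref{integral}, these elements are defined, and they are orthogonal idempotents with sum $1$.

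Put $R''=R'\otimes\Z[\zeta^m]$. This ring is obtained from $R'$ by successive extensions $B\subseteq B[T]/(\Phi_{q^j}(T))$, where $q\in\pi$ and $\Phi_{q^j}$ is a cyclotomic polynomial. Such an extension is free, so no prime in $\pi$ becomes invertible. Its fibre at a maximal ideal of $B$ containing $q$ is a local ring, because $\Phi_{q^j}$ is a power of $T-1$ modulo $q$. So if $B$ is connected, the extension is not a product of two algebras of positive rank, and it is connected too. Thus $R''$ is connected.

The ring $R''$ is an algebra over $\OO=\Z[\zeta^{n/m}]\otimes\Z[\zeta^m]$, so the species give homomorphisms $\tau_a:R'\otimes pp_{k'}(G)\to R''$. The characteristic polynomial of multiplication by $x$ is $\prod_{a\in[\QQ_G]}(T-\tau_a(x))$. Indeed, this is a polynomial identity over $\OO$ in the coordinates of $x$, and it holds over $K$. By the Cayley--Hamilton theorem, an idempotent killed by all species is zero. Applying this to $e(1-f)$ and $f(1-e)$ shows that idempotents $e$ and $f$ with the same species are equal.

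Let $e$ be an idempotent of $R'\otimes pp_{k'}(G)$. Each $\tau_a(e)$ is $0$ or $1$. For $q\in\pi$, choose a maximal ideal of $R''$ containing $q$. Its preimage in $\OO$ is a maximal ideal containing $q$, so Lemma~\ref{congr} gives $\tau_a(e)=\tau_{\rho_q(a)}(e)$. Hence $\tau_a(e)=\tau_{\rho_\pi(a)}(e)$ for all $a$. The species of $\iota(F_X)$ are given by the characteristic function of $X$. So these idempotents are nonzero, and $e$ is a sum of some of them.
\end{proof}

Let $\Gamma$ be the subgroup of $(\Z/n)^\times$ generated by $\Gamma_k$ and the preimage of $\Gamma_R$.

\begin{theorem}\label{main}
Let $G$ be a finite group, $k$ any field of characteristic $p$, and $R$ any connected commutative ring. Let $\pi$ be the set of primes not invertible in $R$. The primitive idempotents of $R\otimes pp_k(G)$ are indexed by the orbits $Y$ of $G\times\Gamma$ on the $\pi$-perfect pairs in $\QQ_G$, and their sum is $1$. The idempotent indexed by $Y$ is
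$$\sum_{(Q,S)\in[\PP_G]}\iota\big(c_{Q,S}(Y)\big)\,M_{Q,S},$$
where the number
$$c_{Q,S}(Y)=\frac1{d_S\,|N_G(Q)|}\sum_{\substack{(P,s)\in\rho_\pi^{-1}(Y)\\ Q\normal\gen{Ps}}}|P|\,\omega_S(P/Q,s^{-1})$$
lies in $\Lambda^{\Gamma_R}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{descent}, the ring $R\otimes pp_k(G)$ is the ring of invariants of $\Gamma_R\times\Gamma_k$ in $R'\otimes pp_{k'}(G)$. Its primitive idempotents are therefore the orbit sums of the idempotents of Proposition~\ref{Rprime}. An element $(i,j)$ sends $\iota(F_X)$ to $\iota(F_{X'})$, where $X'=X^{ij^{-1}}$ and $i$ is lifted arbitrarily to $(\Z/n)^\times$. So the orbit sums are the elements $\iota(F_X)$ with $X=\rho_\pi^{-1}(Y)$, for $Y$ as in the statement.

For such an $X$, Proposition~\ref{integral} and Lemma~\ref{descent} show that $F_X$ lies in $\Lambda^{\Gamma_R}\otimes pp_k(G)$. Its species are given by the characteristic function of $X$. Theorem~\ref{orth}, applied over $k$, now gives $m_{Q,S}(F_X)=c_{Q,S}(Y)$.
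\end{proof}

\begin{remark}
For $k$ large and $R=K$, Theorem~\ref{main} reduces to the formula of Theorem~\ref{split}. For $k$ large and $R=k$, it gives the blocks of $k\otimes pp_k(G)$, indexed by the conjugacy classes of pairs with $[P,s]=P$. For $R=\Z$, it recovers the fact that $pp_k(G)$ is connected.

The closed form for the conductor has been proved only in the split case. Elsewhere cancellation can occur in $c_{Q,S}(Y)$. For instance, if $G=\gen s$ has order $4$ and $p$ is odd, then $F_{\un,s}^G+F_{\un,s^{-1}}^G$ has denominator $2$, whereas each term has conductor $4$.
\end{remark}

\end{document}
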